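# Connection formulae for the big bang and the big crunch of closed Gowdy spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gowdy spacetime on $S^3$, $S^2\times S^1$ or a lens space expands from a big bang and recollapses to a big crunch. We relate the Kasner exponents at the two singularities for smooth solutions of arbitrary size and polarization. The asymptotic velocities at antipodal orbits satisfy $\cos\pi v_+(\pi-\theta)=\cos\pi v_-(\theta)$. For generic vacuum solutions, the two singularities have the same Kasner exponents outside a discrete set of orbits. The relation is the trace of a matrix identity, which holds in every dimension, allows a scalar field, and also connects the Kasner axes. As a corollary, the total rotation of the polarization of a radial light ray is generically an odd multiple of $\pi/2$. The proof integrates the associated linear system around a null rectangle, on whose sides it reduces to parallel transport.

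## 1. Introduction

This paper solves the connection problem for the Kasner exponents of closed Gowdy spacetimes. Given the exponents at the big bang, we find those at the big crunch up to integer shifts (Theorem 2.3). The shifts cannot be avoided in general, but we remove them for generic vacuum solutions in four dimensions (Theorem 5.1). One reason for interest is Penrose's proposal [16] that the final singularity of a recollapsing universe should be far less regular than the initial one. Closed Gowdy spacetimes contain arbitrarily strong interacting gravitational waves, yet their Kasner exponents generically show no such asymmetry.

Let $n\ge2$, and let $\mathcal N$ be the closed manifold obtained from $[0,\pi]\times T^n$ by collapsing one circle subgroup at each end. For $n=2$ it is $S^3$, $S^2\times S^1$ or a lens space. A *closed Gowdy spacetime* consists of a smooth $T^n$-invariant Lorentzian metric $\mathbf g$ and function $\phi$ on $(0,\pi)\times\mathcal N$, such that $\mathrm{Ric}=d\phi\otimes d\phi$, $\Box\phi=0$, and, for $0<\theta<\pi$,

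$$\mathbf g=e^{2M}(-dt^2+d\theta^2)+g_{ab}\,d\eta^ad\eta^b,\qquad \sqrt{\det g}=c\rho,\qquad \rho:=\sin t\sin\theta. \tag{1}$$

Here $c>0$ is a constant. If $\partial_{\eta^1}$ generates the circle that collapses on the axis $\theta=0$, then smoothness there refers to the coordinates $(t,\theta\cos\eta^1,\theta\sin\eta^1,\eta^2,\dots,\eta^n)$. The axis $\theta=\pi$ is treated in the same way. For $n=2$ and $\phi=0$ these spacetimes were introduced by Gowdy [9], and existence on the whole interval $0<t<\pi$ was proved by Chruściel [6].

Set $K:=\frac12g^{-1}dg$. Subscripts on $K$ denote components. We shall prove that the following limits exist for $0<\theta<\pi$, with the eigenvalues in increasing order:

$$(p_1^\pm,\dots,p_n^\pm):=\lim\operatorname{spec}(\tan t\,K_t),\qquad p_0^\pm:=\lim\tan t\,M_t,\qquad q^\pm:=\lim\tan t\,\phi_t. \tag{2}$$

The sign $-$ refers to $t\to0$ and $+$ to $t\to\pi$. Since $\operatorname{tr}K=d\rho/\rho$, we have $p_1+\dots+p_n=1$. The *Kasner exponents* are the limiting eigenvalues of the second fundamental form of the slices $t=\mathrm{const}$, divided by its trace. They equal $p_j/(1+p_0)$ for $0\le j\le n$. When $n=2$, the *asymptotic velocity* is $v_\pm:=p_2^\pm-p_1^\pm$.

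For $n=2$ much is known about each singularity separately. See [11] for polarized solutions, [17, 18] for the unpolarized equations on $T^3$, [8, 19] for numerical and Fuchsian studies of (1), and [5] for strong cosmic censorship on $S^3$. Apart from explicit solutions, we know of two cases in which the two ends have been related.

- If $g$ is diagonal, its equation is linear, and the relation can be read off from the expansion in Legendre functions [9].
- If $t=0$ is a smooth Cauchy horizon, the fields at $t=\pi$ were found by Hennig and Ansorg [10] on $S^2\times S^1$, and by Beyer and Hennig [4] on $S^3$. Here $v_-\equiv1$.

Both classes have infinite codimension. The method of [4, 10], which goes back to Neugebauer and Meinel [14], integrates a linear system along the boundary of the square $0\le t,\theta\le\pi$. It needs the metric to be regular on the side $t=0$. We use a contour that meets each singularity in a single point.

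Introduce the null coordinates

$$x:=\theta-t,\quad y:=\theta+t,\quad X:=\cos x,\quad Y:=\cos y,\qquad\text{so that}\quad \rho=\tfrac12(X-Y).$$

Vectors tangent to the orbits are parallel transported in the $(t,\theta)$ directions by the connection $D:=d+K$. This connection preserves $g$, and $K$ is symmetric with respect to $g$. Let $F$ be the curvature of $D$. The Maurer–Cartan identity gives $F_{xy}=-[K_x,K_y]$ and $D_xK_y=D_yK_x$. The equations $\mathrm{Ric}_{ab}=0$ read $D_x(\rho K_y)+D_y(\rho K_x)=0$. Hence

$$F_{xy}=-[K_x,K_y],\qquad D_xK_y=D_yK_x=-\frac{\rho_xK_y+\rho_yK_x}{2\rho}. \tag{3}$$

The wave equation for $\phi$ is the second of these relations with $d\phi$ in place of $K$.

Fix $\theta_0\in(0,\pi)$, put $\lambda:=\cos\theta_0$, and consider the null rectangle

$$R:=\{Y<\lambda<X\}=\{|x|<\theta_0,\ \ \theta_0<y<2\pi-\theta_0\}.$$

In the coordinates $(t,\theta)$ its vertices are

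$$O_-=(0,\theta_0),\quad O_0=(\theta_0,0),\quad O_\pi=(\pi-\theta_0,\pi),\quad O_+=(\pi,\pi-\theta_0).$$

Its open sides, oriented to the future, are

$$\Gamma_1=O_-O_0,\quad \Gamma_2=O_0O_+,\quad \Gamma_3=O_-O_\pi,\quad \Gamma_4=O_\pi O_+.$$

We have $Y=\lambda$ on $\Gamma_1\cup\Gamma_4$ and $X=\lambda$ on $\Gamma_2\cup\Gamma_3$. In $R$, the linear system of Belinskii–Zakharov [3] and Maison [12] with spectral parameter $\lambda$ takes the form

$$D\Psi=-i\omega\Psi,\qquad \omega:=\kappa K_x\,dx-\kappa^{-1}K_y\,dy,\qquad \kappa:=\sqrt{\frac{\lambda-Y}{X-\lambda}}. \tag{4}$$

The columns of $\Psi$ are complex vectors tangent to the orbits. We write $\Psi$ in real orthonormal frames, so that $\Psi^T\Psi$ does not depend on the frame.

On the sides of $R$ the system (4) degenerates to $D\Psi=0$. The values of $\Psi$ there give the total parallel transport from one singularity to the other, and it remains only to follow $\Psi$ around the four vertices. A degenerate value of a Lax pair was used in [2] to compute total integrals of Painlevé II functions. For other uses of (4) in the hyperbolic setting, see [1] on colliding waves and [15] on conserved quantities of Gowdy spacetimes. The precise statement is the following.

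**Lemma 1.1.** *The system (4) has a unitary solution in $R$, unique up to a constant unitary factor on the right. It extends continuously to each $\Gamma_j$ and is $D$-parallel along it. Likewise, $\kappa\phi_xdx-\kappa^{-1}\phi_ydy$ has a primitive in $R$, which extends continuously to each $\Gamma_j$ and is constant on it.*

*Proof.* With $r:=\sqrt{(X-\lambda)(\lambda-Y)}$ we have

$$\kappa_y=\rho_y/r,\qquad (\kappa^{-1})_x=\rho_x/r,\qquad \kappa+\kappa^{-1}=2\rho/r.$$

So (3) gives $D_y(\kappa K_x)+D_x(\kappa^{-1}K_y)=0$, that is, $D\omega=0$. Also $[\omega_x,\omega_y]=-[K_x,K_y]=F_{xy}$. The curvature $F+iD\omega-\omega\wedge\omega$ of $D+i\omega$ therefore vanishes. This connection is unitary because $\omega$ is real and symmetric. As $R$ is simply connected, the first assertion follows.

Near a point of a side on which $X=\lambda$, we have $X_x\ne0$ and $Y<\lambda$. Use the coordinates $\zeta:=\sqrt{X-\lambda}$ and $y$. Then

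$$\kappa\,dx=\frac{2\sqrt{\lambda-Y}}{X_x}\,d\zeta,\qquad \kappa^{-1}=\frac{\zeta}{\sqrt{\lambda-Y}}.$$

The coefficients of (4), and hence $\Psi$, are smooth in these coordinates up to $\zeta=0$. There the $y$-equation becomes $D_y\Psi=0$. The same computations apply to the other two sides and to $\phi$. ∎

Section 2 proves the connection formulae for all solutions. Section 3 treats solutions of low velocity, for which the formulae determine the exponents exactly, and evaluates the total rotation of the polarization. The asymptotic lemma used in these two sections is proved in Section 4. Section 5 treats generic vacuum solutions.

## 2. General solutions

At each vertex of $R$ we have $X=Y=\lambda$, and $(X,Y)$ are local coordinates. Near the vertex we parametrize $\overline R$ by

$$X=\lambda+\rho(1+s),\qquad Y=\lambda-\rho(1-s),\qquad -1\le s\le1.$$

Let $I_\rho$ be the segment on which $\rho$ is fixed. It joins the side $X=\lambda$, where $s=-1$, to the side $Y=\lambda$, where $s=1$. Define

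$$\alpha:=2\rho K_X=\frac{K_x}{\operatorname{tr}K_x},\qquad \beta:=-2\rho K_Y=\frac{K_y}{\operatorname{tr}K_y},\qquad a:=2\rho\phi_X,\qquad b:=-2\rho\phi_Y.$$

**Lemma 2.1.** *Near each vertex $\alpha$ and $\beta$ are bounded, and*

$$\max_{I_\rho}\big(|\alpha-\beta|+|D_s\alpha|+|D_s\beta|\big)\to0\qquad\text{as }\rho\to0.$$

*The same holds for $a$ and $b$.*

Take an orthonormal frame parallel along $I_\rho$, and let $V$ be the matrix of $\alpha$ or of $\beta$ at any one point of $I_\rho$. By the lemma, $\alpha=V+o(1)$ and $\beta=V+o(1)$ uniformly on $I_\rho$. On this segment (4) reads

$$\partial_s\Psi=-\frac i2(\kappa\alpha+\kappa^{-1}\beta)\Psi,\qquad \kappa=\sqrt{\frac{1-s}{1+s}}. \tag{5}$$

Both $\kappa$ and $\kappa^{-1}$ have integral $\pi$ over $[-1,1]$. Compare (5) with the equation in which $\alpha$ and $\beta$ are replaced by $V$. Both propagators are unitary, so Duhamel's formula gives

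$$\Psi|_{s=1}=\big(e^{-i\pi V}+o(1)\big)\Psi|_{s=-1}\qquad\text{as }\rho\to0. \tag{6}$$

Now let $\gamma(t)$, $0<t<\pi$, be a null geodesic orthogonal to the orbits that projects onto $\Gamma_1\cup\{O_0\}\cup\Gamma_2$. It leaves the big bang at $\theta_0$, crosses the axis, and reaches the big crunch at $\pi-\theta_0$. Let $e_1,\dots,e_n$ be an orthonormal frame, initially tangent to the orbits, that is parallel along $\gamma$. For $t$ near $0$ or $\pi$, let $W(t)$ be the matrix in this frame of

$$K(\dot\gamma)/\operatorname{tr}K(\dot\gamma).$$

This is the null second fundamental form of the orbit divided by the null expansion. It is real and symmetric, with trace one.

**Theorem 2.2. [Connection along a light ray]** *Suppose that $(\mathbf g,\phi)$ is a closed Gowdy spacetime and $\theta_0\in(0,\pi)$. Then the following limits exist and are equal:*

$$S(\theta_0):=\lim_{t\to0}e^{2\pi iW(t)}=\lim_{t\to\pi}e^{-2\pi iW(t)}. \tag{7}$$

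*Proof.* By Lemma 1.1 we may normalize $\Psi$ so that its columns on $\Gamma_1$ are $e_1,\dots,e_n$.

We first pass the vertex $O_0$. Assume that $\eta=0$ on the first part of $\gamma$, and put $(z^1,z^2):=\theta(\cos\eta^1,\sin\eta^1)$. Near the axis, $\gamma$ lies in the smooth totally geodesic surface

$$\Sigma:=\{z^2=0,\ \eta^2=\dots=\eta^n=0\}.$$

On $\Sigma$ we have $\partial_{\eta^1}=z^1\partial_{z^2}$. Thus the tangent spaces of the orbits extend across the axis as the normal bundle of $\Sigma$. This bundle has the smooth frame $\partial_{z^2},\partial_{\eta^2},\dots,\partial_{\eta^n}$, and $D$ is its smooth normal connection.

Let $h$ be the Gram matrix of this frame. For $z^1>0$ we have $g=\Lambda h\Lambda$ with $\Lambda=\operatorname{diag}(\theta,1,\dots,1)$. Rotational symmetry gives $h_{1j}=0$ on the axis for $j\ge2$. With $E:=\operatorname{diag}(1,0,\dots,0)$, the matrix of $K$ in this frame is therefore

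$$\frac{d\theta}{2\theta}\,(h^{-1}Eh+E)+\frac12h^{-1}dh=E\,\frac{d\theta}{\theta}+O(1).$$

Hence $\alpha,\beta\to E$ at $O_0$, where $E$ is an orthogonal projection.

Since $D$ is smooth, $\Psi$ has limits $\Psi_1$ and $\Psi_2$ at $O_0$ along $\Gamma_1$ and $\Gamma_2$, both lifted to $z^1>0$. For the same reason, parallel transport along $I_\rho$ tends to the identity. So (6) gives

$$\Psi_1=e^{-i\pi E}\Psi_2=(I-2E)\Psi_2. \tag{8}$$

The second part of $\gamma$ is the image of the lift of $\Gamma_2$ under the isometry $\eta^1\mapsto\eta^1+\pi$. This isometry preserves the fields $\partial_{\eta^a}$, and on the axis it acts on the normal space as $I-2E$. By (8), the parallel frame that $\Psi$ defines on the second part of $\gamma$ joins continuously to the frame on the first part. Thus the columns of $\Psi$ are $e_1,\dots,e_n$ on $\Gamma_2$ as well.

The matrix $\Psi^T\Psi$ is constant on each side, because $\Psi$ is parallel there. The analogue of (8) holds at $O_\pi$, and $I-2E$ is real and orthogonal. Therefore $\Psi^T\Psi$ takes one and the same value $S$ on $\Gamma_3$ and $\Gamma_4$.

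We now compute $S$ at each singularity. In both cases we use the frame obtained by transporting $e_1,\dots,e_n$ from $\gamma$ along $I_\rho$.

At $O_-$ the ray $\gamma$ lies over the side $s=1$, and $W$ is the value of $\alpha$ there. So $\Psi|_{s=1}=I$, and (6) gives $\Psi|_{s=-1}=e^{i\pi W}+o(1)$. The point $s=-1$ lies on $\Gamma_3$ and $W$ is symmetric, so

$$S=e^{2\pi iW(t)}+o(1)\qquad\text{as }t\to0.$$

At $O_+$ the ray lies over the side $s=-1$, and $W$ is the value of $\beta$ there. So $\Psi|_{s=-1}=I$ and $\Psi|_{s=1}=e^{-i\pi W}+o(1)$. The point $s=1$ lies on $\Gamma_4$, so

$$S=e^{-2\pi iW(t)}+o(1)\qquad\text{as }t\to\pi.$$

This proves (7). ∎

The proof also shows that

$$S(\theta_0)=T^TT, \tag{9}$$

where $T$ is the transfer matrix of (4) along any curve from $\Gamma_1\cup\Gamma_2$ to $\Gamma_3\cup\Gamma_4$, in an orthonormal frame that starts as $e_1,\dots,e_n$. Another starting frame only conjugates $S$. The curve may lie in a slice $t=\mathrm{const}$, so the spectrum of $S$ is obtained from Cauchy data by solving a linear ordinary differential equation.

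**Theorem 2.3. [Kasner exponents]** *Suppose that $(\mathbf g,\phi)$ is a closed Gowdy spacetime. Then the limits (2) exist for every $\theta\in(0,\pi)$, and*

$$2p_0^\pm=(p_1^\pm)^2+\dots+(p_n^\pm)^2+(q^\pm)^2-1. \tag{10}$$

*Moreover, counting multiplicities,*

$$\big\{e^{2\pi ip_j^-(\theta)}\big\}_{j=1}^n=\big\{e^{-2\pi ip_j^+(\pi-\theta)}\big\}_{j=1}^n=\operatorname{spec}S(\theta),\qquad q^+(\pi-\theta)=-q^-(\theta). \tag{11}$$

*If $n=2$, then*

$$\cos\pi v_+(\pi-\theta)=\cos\pi v_-(\theta)=-\tfrac12\operatorname{tr}S(\theta), \tag{12}$$

*and this function is smooth on $(0,\pi)$.*

*Proof.* Take $\theta_0=\theta$. The ordered eigenvalues of $W(t)$ are bounded and continuous near $t=0$. By (7), their limit points lie in the discrete set $\{p:e^{2\pi ip}\in\operatorname{spec}S\}$. The set of limit points of each eigenvalue is connected, so each converges. The same holds as $t\to\pi$, with $e^{-2\pi ip}$ in place of $e^{2\pi ip}$.

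Let $f$ be the primitive from Lemma 1.1, and let $f_j$ be its value on $\Gamma_j$. The scalar version of (6) is $f|_{s=1}-f|_{s=-1}=\pi a+o(1)$. On the axes $a\to0$, since $\phi$ is smooth. Hence $f_1=f_2$ and $f_3=f_4$. Consequently $a$ and $b$ tend to $(f_1-f_3)/\pi$ at $O_-$, and to the opposite number $(f_4-f_2)/\pi$ at $O_+$.

The lines of constant $\theta$ through $O_\pm$ lie in $R$ near these vertices. On them

$$\tan t\,\partial_t=\mu\,(2\rho\,\partial_X)+(1-\mu)(-2\rho\,\partial_Y),\qquad \mu=\frac{\sin(\theta-t)}{2\cos t\sin\theta}\to\frac12. \tag{13}$$

By Lemma 2.1, the limits found above are $p_1^\pm,\dots,p_n^\pm$ and $q^\pm$. This proves (11).

Next, write $e^{2M}dx\,dy=e^{2N}dX\,dY$ near $O_\pm$. The function $M-N$ is smooth up to the vertex. The $XX$ and $YY$ components of the Einstein equations are

$$4\rho N_X=\operatorname{tr}\alpha^2+a^2-1,\qquad -4\rho N_Y=\operatorname{tr}\beta^2+b^2-1. \tag{14}$$

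With (13), these give the existence of $p_0^\pm$ and (10).

For $n=2$ we have $p_{1,2}=(1\mp v)/2$, and (12) follows from (11). To prove smoothness, apply (9) to $I_\rho$ with $\rho$ small and fixed. After the substitution $s=\cos\sigma$, the coefficients of (5) are smooth functions of $(\sigma,\lambda)$. ∎

**Remark 1.** Equation (12) says that $v_+\equiv\pm v_-\pmod2$, and in general no more is true. The Schwarzschild interior, compactified to $S^2\times S^1$, has

$$g=\operatorname{diag}\big(m^2(1+\cos t)^2\sin^2\theta,\ \tan^2(t/2)\big),$$

so that $v_-=1$ and $v_+=3$. Note also that $v_\pm$ jumps at a spike, whereas $\cos\pi v_\pm$ is always smooth.

## 3. Solutions of low velocity

We say that the exponents have *low velocity* if $p_n-p_1\le1$. For $n=2$ this means $v\le1$. The condition holds in particular when all Kasner exponents are nonnegative.

**Theorem 3.1. [Low velocity at both ends]** *Suppose that $p^-=p^-(\theta)$ and $p^+=p^+(\pi-\theta)$ both have low velocity. Then*

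$$(p_1^+,\dots,p_n^+)=(-p_{n-2}^-,\dots,-p_1^-,\ 1-p_n^-,\ 1-p_{n-1}^-). \tag{15}$$

*If $n=2$, then $v_+(\pi-\theta)=v_-(\theta)$, and all three Kasner exponents agree.*

*Proof.* The right-hand side of (15) is nondecreasing, has sum one and has low velocity. By (11) it agrees with $p^+$ as a multiset modulo $\mathbb Z$.

These properties determine it. Indeed, extend any such vector by $p_{j+n}=p_j+1$. The result is a nondecreasing enumeration of the multiset $\bigcup_j(p_j+\mathbb Z)$, so it is unique up to a shift of the index. A shift by $k$ changes $p_1+\dots+p_n$ by $k$, and so $k=0$.

For $n=2$, (15) reads $p^+=(1-p_2^-,1-p_1^-)=p^-$. Then $p_0^+=p_0^-$ by (10) and (11). ∎

The closed Friedmann universe with a scalar field has the form (1):

$$\mathbf g=\sin t\left[\tfrac14(-dt^2+d\theta^2)+\sin^2\tfrac\theta2\,(d\eta^1)^2+\cos^2\tfrac\theta2\,(d\eta^2)^2\right],\qquad \phi=\sqrt{\tfrac32}\,\log\tan\tfrac t2.$$

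It has $v_\pm=0$, and all its Kasner exponents equal $1/3$.

**Theorem 3.2. [Perturbations of the Friedmann universe]** *Let $I\subset(0,\pi)$ be compact. Suppose that a closed Gowdy spacetime on $S^3$ is sufficiently close to the Friedmann solution in $C^1_{\rm loc}$. Then, for every $\theta\in I$, its Kasner exponents at $(0,\theta)$ and $(\pi,\pi-\theta)$ are equal. In particular, isotropic exponents at the big bang force isotropic exponents at the big crunch.*

*Proof.* The difference between the largest and smallest eigenvalues is an orthogonally invariant seminorm $\|\cdot\|$ on symmetric matrices. By (19) below, $\max_{I_\rho}\max(\|\alpha\|,\|\beta\|)$ decreases to $p_n-p_1$ as $\rho\downarrow0$. For fixed $\rho$ this quantity is continuous in $\lambda$ and in the solution. Hence $v_\pm$ is jointly upper semicontinuous in $\theta$ and the solution. By compactness, nearby solutions satisfy $v_-<1$ on $I$ and $v_+<1$ on $\pi-I$. Now apply Theorem 3.1. ∎

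We turn to the information carried by the eigenvectors in (7). Let $n=2$. For any real basis $\partial_{\eta^1},\partial_{\eta^2}$ of the Killing fields of the action, write

$$g=\mathrm{const}\cdot\rho\,\big[e^P(d\eta^1+Q\,d\eta^2)^2+e^{-P}(d\eta^2)^2\big]. \tag{16}$$

Let $\vartheta(t)$ be a continuous choice of the angle from $e_1$ to the line spanned by $\xi:=\partial_{\eta^1}$. This line is continuous across the axis, even if $\xi$ vanishes there. The polarization vector of a light ray is parallel, so the change of $\vartheta$ is the gravitational Faraday rotation relative to $\xi$.

The Gram–Schmidt frame $f_1,f_2$ of the basis satisfies $g(Df_1,f_2)=\frac12e^PdQ$. Its orientation relative to $e_1,e_2$ reverses at the axis, by (8). So the total change of $\vartheta$ along $\gamma$ is, up to sign,

$$\mathcal F:=\frac12\int_{\Gamma_1}e^PdQ-\frac12\int_{\Gamma_2}e^PdQ.$$

**Theorem 3.3. [Total Faraday rotation]** *Suppose that $n=2$, $0<v_-(\theta_0)<1$ and $v_+(\pi-\theta_0)\le1$. Then $W(t)$ has limits $W_-$ at $t=0$ and $W_+$ at $t=\pi$, and*

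$$W_+=I-W_-.$$

*Thus the Kasner axes at the two ends are parallel along $\gamma$, with the two exponents exchanged. Furthermore, the improper integral $\mathcal F$ converges and lies in $\frac\pi2\mathbb Z$. For all but at most two directions of $\xi$,*

$$\mathcal F\equiv\frac\pi2\pmod\pi. \tag{17}$$

*Proof.* By Theorem 3.1 the velocities have a common value $v$. At both ends the eigenvalues of $W$ tend to $p_{1,2}=(1\mp v)/2\in(0,1)$. Take logarithms in (7), with argument in $(0,2\pi)$. This gives

$$W_-=\frac{\log S}{2\pi i},\qquad W_+=\frac{\log S^{-1}}{2\pi i}=I-W_-.$$

Choose the parallel frame so that $W_-=\operatorname{diag}(p_1,p_2)$ and $W_+=\operatorname{diag}(p_2,p_1)$.

Put $\tau:=-\log\rho$. Since $D\xi=K\xi$, the components of $\xi$ in the parallel frame satisfy $d\xi/d\tau=-W\xi$ near each end. At the big bang this yields

$$\frac{d\vartheta}{d\tau}=-\frac v2\sin2\vartheta+o(1),\qquad \frac{d\log|\xi|}{d\tau}=-p_1\cos^2\vartheta-p_2\sin^2\vartheta+o(1).$$

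Outside any given neighbourhood of $\frac\pi2\mathbb Z$, and for large $\tau$, the angle moves towards the nearest multiple of $\pi$ at a speed bounded below. Hence $\vartheta$ converges to a point of $\frac\pi2\mathbb Z$.

If the limit is an odd multiple of $\pi/2$, then $|\xi|=\rho^{p_2+o(1)}$. Two independent Killing fields cannot both decay at this rate, because the area they span is a constant multiple of $\rho$ and $2p_2>1$. So, with at most one exceptional direction, the line of $\xi$ tends to that of $e_1$ at the big bang.

At the big crunch the same argument applies with $e_1$ and $e_2$ exchanged. This proves the remaining assertions. ∎

**Remark 2.** Formula (17) can be checked on the locally rotationally symmetric Bianchi IX solutions with a scalar field:

$$\mathbf g=-\ell_1^2\ell_2^4\,d\sigma^2+\ell_1^2(d\eta^1+\cos\theta\,d\eta^2)^2+\ell_2^2\big(d\theta^2+\sin^2\theta\,(d\eta^2)^2\big).$$

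Here $\ell_1^2=A/\cosh A\sigma$ and $\ell_1\ell_2=B/\cosh B(\sigma-\sigma_0)$, with $0<A<2B$. One finds $dt=\ell_1\ell_2\,d\sigma$ and $v_\pm=|1-A/B|$, and

$$\mathcal F=\frac12\int_{-\infty}^{\infty}\ell_1^2\,d\sigma=\frac\pi2.$$

For a diagonal metric, the two exceptional directions are the coordinate directions.

## 4. Asymptotics at the vertices

We now prove Lemma 2.1. For $n=2$, the existence of the asymptotic velocity is due to Ringström [17], and light cone estimates of the kind used here appear in [6, 7, 17]. The following argument is self-contained and works for every $n$.

*Proof of Lemma 2.1.* With $\tau=-\log\rho$ we have

$$2\rho\,\partial_Y=\partial_\tau+(1+s)\partial_s,\qquad -2\rho\,\partial_X=\partial_\tau-(1-s)\partial_s.$$

So (3) becomes

$$\big(D_\tau+(1+s)D_s\big)\alpha=\tfrac12(\beta-\alpha),\qquad \big(D_\tau-(1-s)D_s\big)\beta=\tfrac12(\alpha-\beta). \tag{18}$$

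Both families of characteristics stay in $|s|\le1$ when followed towards smaller $\tau$.

*Boundedness.* Let $\|\cdot\|$ be an orthogonally invariant seminorm on symmetric matrices, and put $m(\tau):=\max_s\max(\|\alpha\|,\|\beta\|)$. Integrating (18) along characteristics in parallel frames gives

$$e^{\tau/2}m(\tau)\le e^{\tau_0/2}m(\tau_0)+\frac12\int_{\tau_0}^\tau e^{\sigma/2}m(\sigma)\,d\sigma.$$

By Gronwall's inequality,

$$m(\tau)\le m(\tau_0)\qquad\text{for }\tau\ge\tau_0. \tag{19}$$

In particular $\alpha$ and $\beta$ are bounded in the Hilbert–Schmidt norm $|\cdot|$.

*Derivatives.* Put $\delta(\tau):=\max_s|\alpha-\beta|$ and $m_1(\tau):=\max_s\max(|D_s\alpha|,|D_s\beta|)$. Since

$$K_s=\tfrac12(\alpha-\beta),\qquad K_\tau=-\tfrac12\big((1+s)\alpha+(1-s)\beta\big),$$

the curvature $F_{\tau s}=-[K_\tau,K_s]$ is $O(\delta)$. Applying $D_s$ to (18) gives

$$\begin{aligned}\big(D_\tau+(1+s)D_s+\tfrac32\big)D_s\alpha&=\tfrac12D_s\beta+[F_{\tau s},\alpha],\\ \big(D_\tau-(1-s)D_s+\tfrac32\big)D_s\beta&=\tfrac12D_s\alpha+[F_{\tau s},\beta].\end{aligned}$$

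We integrate along characteristics and use Gronwall's inequality again. The result is

$$m_1(\tau)\le e^{-(\tau-\tau_0)}m_1(\tau_0)+C\int_{\tau_0}^\tau e^{-(\tau-\sigma)}\delta(\sigma)\,d\sigma. \tag{20}$$

Thus $m_1$ is bounded. By (18), so are $D_\tau\alpha$ and $D_\tau\beta$.

*Decay.* Pair the two equations in (18) with $2\kappa\alpha$ and $2\kappa^{-1}\beta$ respectively, and integrate by parts in $s$. There are no boundary terms, because $(1+s)\kappa=(1-s)\kappa^{-1}=\sqrt{1-s^2}$. We obtain

$$\frac d{d\tau}\int_{-1}^1\kappa|\alpha|^2ds=\int_{-1}^1\frac{(1-s)\langle\alpha,\beta\rangle-|\alpha|^2}{\sqrt{1-s^2}}\,ds,$$

$$\frac d{d\tau}\int_{-1}^1\kappa^{-1}|\beta|^2ds=\int_{-1}^1\frac{(1+s)\langle\alpha,\beta\rangle-|\beta|^2}{\sqrt{1-s^2}}\,ds.$$

Their sum is

$$\frac d{d\tau}\int_{-1}^1\big(\kappa|\alpha|^2+\kappa^{-1}|\beta|^2\big)ds=-\int_{-1}^1\frac{|\alpha-\beta|^2}{\sqrt{1-s^2}}\,ds.$$

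Hence $|\alpha-\beta|^2$ is integrable on $[\tau_0,\infty)\times[-1,1]$. It is also uniformly Lipschitz there, so $\delta(\tau)\to0$. Then (20) shows that $m_1(\tau)\to0$.

The functions $a$ and $b$ satisfy (18) with the trivial connection, so the same proof applies to them. ∎

## 5. Generic vacuum solutions

Let $n=2$ and $\phi=0$. Let $\mathcal X$ be the set of closed Gowdy spacetimes on a fixed $\mathcal N$, with the $C^\infty_{\rm loc}$ topology. It is a $G_\delta$ subset of a Fréchet space, and hence a Baire space.

Put $z:=\cos t\cos\theta$. The functions $(\rho,z)$ map the triangle $\mathcal T:=\{0<t<\min(\theta,\pi-\theta)\}$ diffeomorphically onto $\{\rho>0,\ \rho+|z|<1\}$. There the functions $P,Q$ of (16) satisfy the $T^3$-Gowdy equations

$$P_{\rho\rho}+\frac{P_\rho}{\rho}-P_{zz}=e^{2P}(Q_\rho^2-Q_z^2),\qquad Q_{\rho\rho}+\frac{Q_\rho}{\rho}-Q_{zz}=-2(P_\rho Q_\rho-P_zQ_z). \tag{21}$$

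The eigenvalues of $\rho K_\rho=\frac12(\alpha+\beta)$ differ by $\rho(P_\rho^2+e^{2P}Q_\rho^2)^{1/2}$. So $v_-(\theta)$ is the asymptotic velocity of [17] at $z=\cos\theta$. We use three known results.

- **(A)** Smooth data for (21) at $\rho=\rho_0$ have a unique smooth solution in their whole domain of dependence in $\rho>0$. It depends continuously on the data (Moncrief [13]).
- **(B)** The space of smooth $2\pi$-periodic data for (21) contains a $C^\infty$-open and dense set $\mathcal G$ whose solutions have $0<v<1$ at all but finitely many points (Ringström [18], Theorem 2 and Proposition 3).
- **(C)** Let $\mathbf g\in\mathcal X$ and $t_0\in(0,\pi)$. Suppose that smooth vacuum Cauchy data of the form (1) on $\{t=t_0\}$, with the same $\det g$ and $\partial_t\det g$ as $\mathbf g$, converge in $C^\infty$ to the data of $\mathbf g$. Then they are the data of elements of $\mathcal X$ that converge to $\mathbf g$. This is Chruściel's theorem ([6], Theorem 6.3) together with Cauchy stability; see also [5], Section 5.

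The transfer of (B) to the closed topologies by a local perturbation, with a correction for the constraint, is similar to an argument of Cacciatori and Ursino [5].

**Theorem 5.1. [Generic vacuum solutions]** *Suppose that $I\subset(0,\pi)$ is a compact interval. Then $\mathcal X$ contains an open and dense set of solutions for which*

$$0<v_-(\theta)=v_+(\pi-\theta)<1 \tag{22}$$

*for all but finitely many $\theta\in I$. Consequently, on a residual subset of $\mathcal X$, (22) holds outside a discrete subset of $(0,\pi)$. Wherever (22) holds, the Kasner exponents at $(0,\theta)$ and $(\pi,\pi-\theta)$ are equal, and Theorem 3.3 applies.*

*Proof.* It suffices to find an open and dense set on which $0<v_-<1$ at all but finitely many points of $I$. The reflection $t\mapsto\pi-t$ then gives such a set for $v_+$ on $\pi-I$, and Theorem 3.1 gives (22) on the intersection. The residual set is obtained by exhausting $(0,\pi)$.

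Choose compact intervals $J$ and $J'$, with $J$ in the interior of $J'$, and a number $\rho_0>0$ such that

$$\cos I+[-\rho_0,\rho_0]\subset J,\qquad J'+[-3\rho_0,3\rho_0]\subset(-1,1).$$

We describe data on $\rho=\rho_0$ by $(P,Q,\Pi_P,\Pi_Q)$, where $\Pi_P:=P_\rho$ and $\Pi_Q:=e^{2P}Q_\rho$. Let $d(\mathbf g)\in C^\infty(J;\mathbb R^4)$ be the data of $\mathbf g$ on $J$. They determine $v_-$ on $I$.

Restriction from $\mathbb R/2\pi\mathbb Z$ to $J$ is a continuous linear surjection of Fréchet spaces, so it is open. Hence the image $\mathcal G_J$ of $\mathcal G$ is open and dense. The set $d^{-1}(\mathcal G_J)$ is open in $\mathcal X$ and has the required property. It remains to prove that it is dense.

Given $\mathbf g$, choose $d_k\in\mathcal G_J$ converging to $d(\mathbf g)$. Extend the $d_k$ to $|z|<1-\rho_0$ so that they converge to the data of $\mathbf g$, and equal those data outside a fixed compact set $J''$ in the interior of $J'$. By (14),

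$$N_z=\frac\rho2(\Pi_PP_z+\Pi_QQ_z).$$

To keep $N$ unchanged outside $J'$, we must therefore preserve

$$\mathcal I:=\int_{J'}(\Pi_PP_z+\Pi_QQ_z)\,dz.$$

Take a smooth function $f\not\equiv0$ supported in $J'\setminus J''$. Adding $\varepsilon f$ to $P$ and $\varepsilon'f_z$ to $\Pi_P$ changes $\mathcal I$ by

$$c_1\varepsilon+c_2\varepsilon'+\varepsilon\varepsilon'\int f_z^2\,dz,$$

where $c_1$ and $c_2$ do not depend on $k$. This expression takes both signs in every neighbourhood of $(\varepsilon,\varepsilon')=(0,0)$. So corrections that tend to zero with $k$ restore the original value of $\mathcal I$, without changing the data on $J$.

Solve (21) for $\rho\le\rho_0$ with the corrected data, using (A). The new solutions agree with the old one outside the set

$$Z:=\{\operatorname{dist}(z,J')\le\rho_0-\rho\}.$$

By the choice of $\rho_0$, this set stays away from the lateral boundaries of the domain of dependence and of $\mathcal T$. Thus the new solutions extend by the old one to all of $\mathcal T\cap\{\rho\le\rho_0\}$.

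Define $N_k$ by (14), with $N_k=N$ to the left of $Z$. Since $\mathcal I$ is unchanged, $N_k=N$ to the right of $Z$ as well. We obtain vacuum metrics $\mathbf g_k\to\mathbf g$ on $\mathcal T\cap\{\rho\le\rho_0\}$ that equal $\mathbf g$ outside $Z$.

Finally, fix $t_0<\pi/2$ with $\sin t_0<\rho_0$. The metrics $\mathbf g_k$ extend by $\mathbf g$ to the slab $0<t\le t_0$. By (C), their data at $t_0$ generate elements of $\mathcal X$ that converge to $\mathbf g$. The set $\mathcal T\cap\{\rho\le\rho_0\}$ contains the past of each of its points, so by uniqueness these elements coincide with $\mathbf g_k$ on it. Their data on $J$ are therefore $d_k\in\mathcal G_J$, which proves density. ∎

**Remark 3.** The results concern the Kasner exponents and axes over the principal orbits $0<\theta<\pi$. We have not treated the four points where the symmetry axes meet the singularities. Nor have we connected the remaining asymptotic data, such as the coefficients of the powers $\rho^{2p_j}$ in $g$.

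## References

[1] Alekseev G A and Griffiths J B 2001 Solving the characteristic initial value problem for colliding plane gravitational and electromagnetic waves *Phys. Rev. Lett.* **87** 221101

[2] Baik J, Buckingham R, DiFranco J and Its A 2009 Total integrals of global solutions to Painlevé II *Nonlinearity* **22** 1021–1061

[3] Belinskii V A and Zakharov V E 1978 Integration of the Einstein equations by means of the inverse scattering problem technique and construction of exact soliton solutions *Sov. Phys. JETP* **48** 985–994

[4] Beyer F and Hennig J 2012 Smooth Gowdy-symmetric generalized Taub–NUT solutions *Class. Quantum Grav.* **29** 245017

[5] Cacciatori S L and Ursino P 2026 Strong cosmic censorship in $S^3$-Gowdy spacetimes: residual genericity and stable inextendibility, arXiv:2612.31023

[6] Chruściel P T 1990 On space-times with $U(1)\times U(1)$ symmetric compact Cauchy surfaces *Ann. Phys.* **202** 100–150

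[7] Chruściel P T and Lake K 2004 Cauchy horizons in Gowdy spacetimes *Class. Quantum Grav.* **21** S153–S169

[8] Garfinkle D 1999 Numerical simulations of Gowdy spacetimes on $S^2\times S^1\times\mathbb R$ *Phys. Rev. D* **60** 104010

[9] Gowdy R H 1974 Vacuum spacetimes with two-parameter spacelike isometry groups and compact invariant hypersurfaces: topologies and boundary conditions *Ann. Phys.* **83** 203–241

[10] Hennig J and Ansorg M 2010 Regularity of Cauchy horizons in $S^2\times S^1$ Gowdy spacetimes *Class. Quantum Grav.* **27** 065010

[11] Isenberg J and Moncrief V 1990 Asymptotic behavior of the gravitational field and the nature of singularities in Gowdy spacetimes *Ann. Phys.* **199** 84–122

[12] Maison D 1978 Are the stationary, axially symmetric Einstein equations completely integrable? *Phys. Rev. Lett.* **41** 521–522

[13] Moncrief V 1981 Global properties of Gowdy spacetimes with $T^3\times\mathbb R$ topology *Ann. Phys.* **132** 87–107

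[14] Neugebauer G and Meinel R 2003 Progress in relativistic gravitational theory using the inverse scattering method *J. Math. Phys.* **44** 3407–3429

[15] Niedermaier M and Sedighi Jafari M 2026 Dirac observables for Gowdy cosmologies regular at the big bang, arXiv:2602.03663

[16] Penrose R 1979 Singularities and time-asymmetry *General Relativity: An Einstein Centenary Survey* ed S W Hawking and W Israel (Cambridge: Cambridge University Press) pp 581–638

[17] Ringström H 2006 Existence of an asymptotic velocity and implications for the asymptotic behavior in the direction of the singularity in $T^3$-Gowdy *Comm. Pure Appl. Math.* **59** 977–1041

[18] Ringström H 2009 Strong cosmic censorship in $T^3$-Gowdy spacetimes *Ann. of Math.* **170** 1181–1240

[19] Ståhl F 2002 Fuchsian analysis of $S^2\times S^1$ and $S^3$ Gowdy spacetimes *Class. Quantum Grav.* **19** 4483–4504
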